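\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\sh}{\mathtt{s}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mean}[1]{\Big|\int_B #1\Big|}
\newcommand{\str}{s_{\mathrm{tr}}}
\newcommand{\srot}{s_{\mathrm{rot}}}
\DeclareMathOperator{\curl}{curl}

\title[Extraction of an elastic medium using only $\pp$-waves]{Extraction of the Lam\'e parameters and the mass density using only $\pp$-waves: invisibility without contrast agents, exact recovery from noisy data with them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

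\begin{abstract}
We study what pressure waves at one frequency reveal about an isotropic elastic medium whose two Lam\'e parameters and mass density are all unknown. Without contrast agents they may reveal nothing. We construct an infinite-dimensional family of smooth, compactly supported inhomogeneities that scatter no pressure wave, whatever its direction. There are such media arbitrarily close to the homogeneous one, and others of arbitrarily large contrast. With highly dense small balls as contrast agents, the backscattered pressure amplitude for a single incident direction determines all three coefficients, assumed only to be Lipschitz. Moreover, the accuracy is not limited by the noise. There is a level $\delta_0>0$, depending only on a priori information, such that two media whose data differ by at most $\delta_0$ are equal. We give a scheme that attains any accuracy $\varepsilon$ from polynomially many (in $1/\varepsilon$) measurements, each in error by up to $\delta_0$. It locates the translational and rotational resonances of the ball by varying its density, and it uses a fixed finite list of auxiliary inclusions outside the body.
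\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}

Recovering a medium from remote time-harmonic measurements is severely unstable. Already for the Schr\"odinger equation, logarithmic stability is the best possible \cite{Mandache}. Imaging with contrast agents aims to remove this obstruction by placing small resonators in the medium and comparing the fields measured with and without them. Its mathematical analysis has been developed for bubbles and droplets in acoustics \cite{DGS,AS} and for nanoparticles in optics \cite{GS,CaoGS}.

In elasticity, Challa, Gangadaraiah and Sini \cite{CGS} proposed inclusions of size $a\ll1$ and mass density of order $a^{-2}$. They assume that the Lam\'e parameters are known constants, and their scheme for the density uses only pressure ($\pp$) waves. It ends with a numerical differentiation, from which H\"older stability is expected. Diao, Sini and Tang \cite{DST} recover the density from the Neumann-to-Dirichlet map after injecting a periodic cluster of such inclusions. Three questions arise from \cite{CGS}.
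\begin{enumerate}
\item Are contrast agents needed to identify a medium with $\pp$-waves? For obstacles they are not \cite{GiS,KS}. For media, \cite{CGS} points out that no uniqueness proof is available.
\item Can the Lam\'e parameters be recovered together with the density? The expectation in \cite{CGS} is that a contrast in density gives only the density, and that extreme Poisson ratios are needed for the rest.
\item How much of the instability can the agents remove?
\end{enumerate}

When both types of waves are used, uniqueness is now known. H\"ahner \cite{Hahner} determined the density for constant Lam\'e parameters. The static problem for smooth Lam\'e parameters was solved in \cite{OpenAI,DD}, with logarithmic stability in \cite{DD2}. Diao, Dong, Durdiev and Zhou \cite{DDDZ} determine all three coefficients, of class $C^{16}\times C^{16}\times C^{15}$, from the full Dirichlet-to-Neumann map at one frequency.

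In this work we answer the three questions for the Lam\'e model with three unknown coefficients. Theorem \ref{thm:invisible} shows that uniqueness with $\pp$-waves alone is false: they can fail even to detect a smooth inhomogeneity. Theorem \ref{thm:main} shows that $\pp$-waves together with dense inclusions determine the whole medium. They do so exactly, even if every measurement carries an error of a fixed size.

Two earlier ideas enter the proofs. Weighted potentials that decouple the waves in special stratified media go back to Hook \cite{Hook} and, for radial media, to Singh and Ben-Menahem \cite{SBM}. We use such a potential at a single frequency, where there is enough freedom to join the medium smoothly to a homogeneous one and to cancel the scattering of the $\pp$-wave itself. Reading a coefficient from the position of a resonance peak is the principle of \cite{GS,CaoGS} for plasmonic particles; see also \cite{ARYZ}. The new points here are a lower bound for the height of the peaks that is uniform in the medium, the position and the radius, and the use of a rotational resonance. This resonance has width $O(a^3)$, whereas the surrounding density shifts it by an amount of order $a^2$.

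\subsection{The mathematical model}

Fix a frequency $\omega>0$ and constants $\mu_0>0$, $3\lambda_0+2\mu_0>0$, $\rho_0>0$. A \emph{medium} is a triple $(\lambda,\mu,\rho)$ of real functions on $\R^3$, equal to $(\lambda_0,\mu_0,\rho_0)$ outside a ball, such that $\lambda,\mu$ are Lipschitz, $\mu>0$, $3\lambda+2\mu>0$, and $\rho\ge0$ is bounded and measurable. Set
\[
M:=\lambda+2\mu,\qquad \CC\nabla u:=\lambda(\nabla\cdot u)I+\mu(\nabla u+\nabla u^{\top}),\qquad \Delta^e u:=\nabla\cdot(\CC\nabla u),
\]
and $M_0:=\lambda_0+2\mu_0$, $\kappa_\pp^2:=\omega^2\rho_0/M_0$, $\kappa_\sh^2:=\omega^2\rho_0/\mu_0$. Dot products are bilinear. An incident wave $U^i$ generates the total field $U=U^i+U^s$ solving
\begin{equation}\label{eq:lame}
\Delta^eU+\omega^2\rho U=0\quad\text{in }\R^3,
\end{equation}
where $U^s$ is radiating, i.e., satisfies the Kupradze conditions. Then
\[
U^s(x)=\frac{e^{i\kappa_\pp|x|}}{|x|}U^\infty_\pp(\hat x)+\frac{e^{i\kappa_\sh|x|}}{|x|}U^\infty_\sh(\hat x)+O(|x|^{-2}),\qquad \hat x:=x/|x|.
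\]
The $\pp$-farfield $U_\pp^\infty(\hat x)$ is parallel to $\hat x$, so it amounts to one complex number. The $\pp$-plane wave with direction $\theta\in\mathbb S^2$ is $U^i_\theta(x):=\theta e^{i\kappa_\pp\theta\cdot x}$.

Let $\Omega$ be a bounded domain and $\Lambda\ge1$. We denote by $\mathcal M$ the set, assumed nonempty, of media equal to $(\lambda_0,\mu_0,\rho_0)$ outside $\Omega$ and satisfying
\[
\mu,\ 3\lambda+2\mu,\ \rho\ \ge\Lambda^{-1},\qquad \norm{\lambda}_{W^{1,\infty}(\R^3)},\ \norm{\mu}_{W^{1,\infty}(\R^3)},\ \norm{\rho}_{W^{1,\infty}(\R^3)}\le\Lambda .
\]
Fix one direction $\theta$ and an open ball $\mathcal O$ with $\overline{\mathcal O}\cap\overline\Omega=\emptyset$. We use two kinds of inclusions. As in \cite{CGS}, they change only the density.
\begin{itemize}
\item The \emph{contrast agent} is $D=z+aB$, where $B$ is the unit ball and $z\in\Omega$. In $D$ the density is replaced by the constant
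\[
\rho_1=\frac{1}{s\,\omega^2a^2},\qquad s\in\mathcal I_a:=[(20\Lambda)^{-1},\Lambda]\cap a^3\mathbb Z .
\]
\item An \emph{auxiliary inclusion} is a finite union $S\subset\mathcal O$ of balls, in which the density is $2\rho_0$.
\end{itemize}
Given auxiliary inclusions $S_1,\dots,S_J$, let $V_j$ be the total field generated by $U^i_\theta$ when only $S_j$ is present, and $U_j$ the total field when $S_j$ and $D$ are present. The data are the backscattered contrasts
\begin{equation}\label{eq:data}
F_j(z,a,s):=4\pi M_0\;\theta\cdot\big(U^\infty_{j,\pp}(-\theta)-V^\infty_{j,\pp}(-\theta)\big)\in\mathbb C .
\end{equation}
Finally, $\Omega_a\subset\Omega$ denotes a finite set that comes within distance $a^3$ of every point of $\Omega$.

\subsection{Statement of the results}

We call a medium \emph{$\pp$-invisible} in a ball if its coefficients are $C^\infty$, $\rho>0$, it is homogeneous outside the ball, and for every $\theta\in\mathbb S^2$ the scattered field generated by $U^i_\theta$ vanishes outside the ball.

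\begin{theorem}\label{thm:invisible}
Let $\omega,\lambda_0,\mu_0,\rho_0$ be arbitrary as above.
\begin{enumerate}
\item In every ball there are $\pp$-invisible media, arbitrarily close in $C^\infty$ to the homogeneous one, for which none of $\lambda,\mu,\rho$ is constant. They belong to a family of pairwise distinct $\pp$-invisible media parametrized by an arbitrary small smooth function of the radius that vanishes near the boundary.
\item For every $\varepsilon>0$ there is a $\pp$-invisible medium, in a large enough ball centered at $0$, with $\rho(0)<\varepsilon\rho_0$ and $M(0)<\varepsilon M_0$.
\item For a $\pp$-invisible medium, the $\pp$-farfield of every incident shear plane wave vanishes as well.
\end{enumerate}
\end{theorem}

Thus three of the four blocks of the farfield operator are zero. Neither sending only $\pp$-waves nor measuring only $\pp$-parts determines any one of the three coefficients.

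\begin{theorem}\label{thm:main}
There are auxiliary inclusions $S_1,\dots,S_J$ and positive constants $\delta_0,a_0,C$, depending only on $\omega,\lambda_0,\mu_0,\rho_0,\theta,\Omega,\mathcal O,\Lambda$, with the following property. Let $(\lambda,\mu,\rho)$ and $(\tilde\lambda,\tilde\mu,\tilde\rho)$ belong to $\mathcal M$, with data $F_j$ and $\tilde F_j$. Let $0<a\le a_0$, and suppose that for the two radii $r=a$ and $r=a^3$,
\begin{equation}\label{eq:close}
|F_j(z,r,s)-\tilde F_j(z,r,s)|\le\delta_0,\qquad 1\le j\le J,\quad z\in\Omega_a,\quad s\in\mathcal I_r .
\end{equation}
Then
\begin{equation}\label{eq:rates}
\norm{\mu-\tilde\mu}_{L^\infty}\le Ca^3,\qquad \norm{\lambda-\tilde\lambda}_{L^\infty}\le Ca^{3/2},\qquad \norm{\rho-\tilde\rho}_{L^\infty}\le Ca^{1/2}.
\end{equation}
In particular, if \eqref{eq:close} holds along a sequence $a\to0$, then the two media are equal.
\end{theorem}

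The noise level does not appear in \eqref{eq:rates}. Two different media in $\mathcal M$, however close, have data whose uniform distance exceeds $\delta_0$. This is stronger than any H\"older or Lipschitz stability estimate in that norm.

\subsection{An application: Reconstruction of $\lambda$, $\mu$ and $\rho$ at a fixed noise level}\label{sec:scheme}

For constant $\lambda,\mu$, let
\begin{equation}\label{eq:kelvin}
\Gamma(x):=\frac{\gamma_1I+\gamma_2\,\hat x\otimes\hat x}{4\pi|x|},\qquad \gamma_{1}:=\frac12\Big(\frac1\mu+\frac1M\Big),\quad \gamma_{2}:=\frac12\Big(\frac1\mu-\frac1M\Big)>0,
\end{equation}
be the Kelvin matrix. For $f\in L^2(B)^3$, extended by zero, set $u^0_f:=\Gamma*f$ and $Nf:=u^0_f|_B$. The compact self-adjoint operator $\mu N$ depends only on $q:=\mu/M$. For media in $\mathcal M$, this ratio lies in $\mathcal Q:=[(3\Lambda^2)^{-1},3/4]$. Let $\sigma(q)$ be the largest eigenvalue of $\mu N$. It is strictly increasing in $q$ by Lemma \ref{lem:spectrum}.

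\medskip\noindent\textbf{Measurements.} We are given numbers $F_j^\delta$ with $|F^\delta_j-F_j|\le\delta_0$ for the arguments listed in \eqref{eq:close}. We record only where they reach the threshold $2\delta_0$:
\begin{equation}\label{eq:threshold}
\begin{gathered}
\mathcal T(z,r):=\{s\in\mathcal I_r:\ \max_j|F^\delta_j(z,r,s)|\ge2\delta_0\},\\
\str(z,r):=\max\mathcal T(z,r),\qquad \srot(z,r):=\max\{s\in\mathcal T(z,r):\ s\le\tfrac12\str(z,r)\}.
\end{gathered}
\end{equation}

\noindent\textbf{Reconstruction scheme.}
\begin{enumerate}
\item[\textbf{Step 1}] For $z\in\Omega_a$, set $\mu_*(z):=1/(\pi^2\srot(z,a^3))$.
\item[\textbf{Step 2}] Let $q_*\in\mathcal Q$ minimize $|\sigma(q)-\mu_*(z)\str(z,a^3)|$, and set $\lambda_*(z):=\mu_*(z)(1/q_*-2)$.
\item[\textbf{Step 3}] Choose a reference medium $(\tilde\lambda,\tilde\mu,\rho_0)\in\mathcal M$ that minimizes
\[
\max_{\Omega_a}\big(a^{-3}|\tilde\mu-\mu_*|+a^{-3/2}|\tilde\lambda-\lambda_*|\big).
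\]
Compute its data, and from them its values $\tilde s_{\mathrm{rot}}(z,a)$.
\item[\textbf{Step 4}] Set
\[
\rho_*(z):=\rho_0+\frac{\srot(z,a)-\tilde s_{\mathrm{rot}}(z,a)}{2\omega^2a^2\,\srot(z,a)^2}.
\]
\end{enumerate}
The errors in $\mu_*,\lambda_*,\rho_*$ are $O(a^3)$, $O(a^{3/2})$, $O(a^{1/2})$. Some comments on the scope of these results follow.
\begin{enumerate}
\item The scheme uses one frequency, one direction, one type of wave and one bit of each measurement. There is no assumption that the background field is nonzero at $z$.
\item Accuracy is paid for in the design of the agent. Its radius must be small and its density must be swept over a fine grid, which takes $O(a^{-18})$ measurements in all. We have not optimized the exponents. The sweep adds one parameter to the data of \cite{CGS}. The model is lossless, and the proof uses this.
\item The auxiliary inclusions make sure that both resonances are excited. In a homogeneous medium, for instance, a $\pp$-wave alone does not rotate the ball. They do not depend on the unknown medium, on $z$ or on $a$. They and $\delta_0$ are obtained by compactness and are not explicit.
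\item The media of Theorem \ref{thm:invisible} have variable Lam\'e parameters. We do not decide whether $\pp$-waves, without agents, determine $\rho$ when $\lambda$ and $\mu$ are known constants.
\end{enumerate}

Theorem \ref{thm:invisible} is proved in Section \ref{sec:invisible} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:inverse} justifies the scheme. Two lemmas, on the spectrum of $N$ and on the auxiliary inclusions, are proved in Section \ref{sec:lemmas}. The Appendix collects what we need about the forward problem.

\section{Proof of Theorem \ref{thm:invisible}}\label{sec:invisible}

\subsection{Construction of the media}
In this section $t:=|x|^2/2$, a prime denotes $d/dt$, and functions of $t$ are regarded as radial functions of $x$. Let $g$ be a real smooth function on $[0,\infty)$ that vanishes for $t\ge t_0$. Put
\[
b(t):=\exp\Big(-\int_t^\infty g\Big),\qquad k:=\kappa_\pp^2-3g-2tg'+2tg^2 .
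\]
We solve, backwards from $t_0$, the system
\begin{equation}\label{eq:ode}
\Big(\frac1k-\frac hy\Big)y'=2(h'+gh),\qquad h''=-\frac{gy'}{k},\qquad (h,y)=(\mu_0,\omega^2\rho_0)\ \text{ for }t\ge t_0,
\end{equation}
and define
\begin{equation}\label{eq:medium}
\alpha:=\frac{\omega^2\rho_0}{yb^2},\quad \mu:=\frac h\alpha,\quad \lambda+2\mu:=\frac{y}{\alpha k},\quad n:=\mu\alpha',\quad \rho:=\frac{y+2h'-3n-2tn'}{\omega^2\alpha}.
\end{equation}
For $t\ge t_0$ we have $\alpha=b=1$ and $(\lambda,\mu,\rho)=(\lambda_0,\mu_0,\rho_0)$. We call $g$ \emph{admissible} if the solution exists on $[0,t_0]$ and satisfies $k,h,y,\rho>0$ and $M/\mu=y/(kh)>4/3$ there. The last condition says that $3\lambda+2\mu>0$. It also makes the coefficient of $y'$ in \eqref{eq:ode} positive, so the system is regular, including at $t=0$. Hence an admissible $g$ defines a $C^\infty$ medium.

\begin{proposition}\label{prop:intertwine}
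Let $g$ be admissible. If $\Delta\phi+\kappa_\pp^2\phi=0$, then $u:=\alpha\nabla(b\phi)$ solves \eqref{eq:lame} in the medium \eqref{eq:medium}. In particular, this medium is $\pp$-invisible in $\{t<t_0\}$.
\end{proposition}

\begin{proof}
Let $\psi$ be any smooth function and $u=\alpha\nabla\psi$. Then
\[
\nabla\cdot u=\alpha\Delta\psi+\alpha'x\cdot\nabla\psi,\qquad \mu(\nabla u+\nabla u^\top)=2h\nabla^2\psi+n(x\otimes\nabla\psi+\nabla\psi\otimes x).
\]
The divergence of the second expression is
\[
2h\nabla\Delta\psi+(2h'+n)(\nabla^2\psi)x+(n\Delta\psi+n'x\cdot\nabla\psi)x+(4n+2tn')\nabla\psi .
\]
Use $(\nabla^2\psi)x=\nabla(x\cdot\nabla\psi)-\nabla\psi$, and move the factors $2h$ and $2h'+n$ under the gradient. Adding $\nabla(\lambda\nabla\cdot u)$ gives
\begin{equation}\label{eq:identity}
\begin{split}
\Delta^eu={}&\nabla\big[M\nabla\cdot u+(2h'-n)\,x\cdot\nabla\psi\big]-\big[(2h'-n)\Delta\psi+2h''x\cdot\nabla\psi\big]x\\
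&+(3n+2tn'-2h')\nabla\psi .
\end{split}
\end{equation}
Now take $\psi=b\phi$. The Helmholtz equation for $\psi/b$ reads
\[
\Delta\psi=2g\,x\cdot\nabla\psi-k\psi .
\]
Since $\alpha'/\alpha=-y'/y-2g$, the first equation of \eqref{eq:ode} says that $2h'-n=y'/k$. For the same reason,
\[
M\nabla\cdot u=\frac yk\Big(-\frac{y'}y\,x\cdot\nabla\psi-k\psi\Big).
\]
So the first bracket in \eqref{eq:identity} equals $-y\psi$. By the second equation of \eqref{eq:ode}, the second bracket equals $-y'\psi$. The two terms $y'\psi x$ cancel, and
\[
\Delta^eu=(3n+2tn'-2h'-y)\nabla\psi=-\omega^2\rho u .
\]
For $\phi=e^{i\kappa_\pp\theta\cdot x}/(i\kappa_\pp)$ we obtain the solution
\begin{equation}\label{eq:total}
u=\alpha b\Big(\theta+\frac{g}{i\kappa_\pp}\,x\Big)e^{i\kappa_\pp\theta\cdot x},
\end{equation}
which equals $U^i_\theta$ for $t\ge t_0$. By uniqueness (Lemma \ref{lem:forward}), it is the total field.
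\end{proof}

\subsection{End of the proof of Theorem \ref{thm:invisible}}

\emph{Proof of (1).} After a translation the ball is $\{t<t_0\}$. The function $g=0$ is admissible and gives the homogeneous medium. By smooth dependence of solutions on coefficients, every $g$ that is small enough in $C^\infty$ is admissible, and the medium depends smoothly on $g$. The medium determines the total field \eqref{eq:total}. The real and imaginary parts of $ue^{-i\kappa_\pp\theta\cdot x}$ then determine $\alpha b$ and $g$. Hence different functions $g$ give different media.

Take $g=\epsilon g_1$ with $g_1\ne0$, and let a dot denote $d/d\epsilon$ at $\epsilon=0$. Put $q_0:=\mu_0/M_0$. The function $\dot b=-\int_t^\infty g_1$ is nonzero and compactly supported. We have $\dot k=-\Delta\dot b$, and \eqref{eq:ode} gives $\dot h=0$ and $\dot y=2\mu_0\kappa_\pp^2\dot b/(1-q_0)$. Therefore
\[
\dot\mu=\frac{2\mu_0\dot b}{1-q_0},\qquad \dot\lambda=\frac{1-q_0}{q_0}\Big(1+\frac{\Delta}{2\kappa_\pp^2}\Big)\dot\mu,\qquad \omega^2\dot\rho=(\Delta+\kappa_\pp^2+\kappa_\sh^2)\dot\mu .
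\]
A nonzero compactly supported function solves no Helmholtz equation. So all three coefficients are nonconstant for small $\epsilon\ne0$.

\medskip\emph{Proof of (2).} We first solve the differential equations in \eqref{eq:ode} with $k$ replaced by $\kappa_\pp^2$, in a variable $\tau\in\R$. Choose a smooth nonconstant $Q:\R\to(4/3,\infty)$ with $Q=M_0/\mu_0$ for $\tau\ge0$ and $Q=2$ for $\tau\le-1$. Put $\nu:=Q'/Q$. Let $\gamma$ vanish for $\tau\ge0$ and solve
\begin{equation}\label{eq:riccati}
-\gamma'=\tfrac12(Q-1)(Q-2)\gamma^2+Q(Q-2)\nu\gamma+\tfrac12Q(Q-1)\nu^2
\end{equation}
on its maximal interval $(\tau_*,\infty)$. Define
\[
h:=\mu_0\exp\Big(-\int_\tau^0\gamma\Big),\qquad y:=\kappa_\pp^2Qh,\qquad g:=\tfrac12\big((Q-3)\gamma+(Q-1)\nu\big).
\]
With $k=\kappa_\pp^2$, the two equations in \eqref{eq:ode} become $(Q-1)(\gamma+\nu)=2(\gamma+g)$ and $\gamma'+\gamma^2=-gQ(\gamma+\nu)$. These are the definition of $g$ and \eqref{eq:riccati}. The function $M^\flat:=y/(\alpha\kappa_\pp^2)$ is a constant multiple of $y^2b^2$, so
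\begin{equation}\label{eq:logM}
(\log M^\flat)'=(Q-1)\gamma+(Q+1)\nu .
\end{equation}

The last term of \eqref{eq:riccati} is nonnegative and not identically zero. Hence $\gamma\ge0$, and $\gamma>0$ to the left of any point where $\nu\ne0$. If $\tau_*=-\infty$, then $\gamma$ is a positive constant for $\tau\le-1$. If $\tau_*$ is finite, then $\gamma\to\infty$ at $\tau_*$, while $|(\log(1+\gamma))'|\le C(1+\gamma)$. In both cases $\int_{\tau_*}^0\gamma=\infty$. By \eqref{eq:logM}, there is $\tau_1\in(\tau_*,0)$ with $M^\flat(\tau_1)<\varepsilon M_0$.

Now apply the construction to $g_L(t):=L^{-1}g(\tau_1+t/L)$ with $L$ large. In the variable $\tau=\tau_1+t/L\in[\tau_1,0]$, system \eqref{eq:ode} is the one just solved, except that $k=\kappa_\pp^2+O(L^{-1})$ in every $C^m$ norm. Its solution therefore converges in $C^\infty[\tau_1,0]$ to the one above as $L\to\infty$. The terms $2h'-3n-2tn'$ in \eqref{eq:medium} are $O(L^{-1})$. Thus $M\to M^\flat$, $M/\mu\to Q$ and $\rho/\rho_0\to M^\flat/M_0$ uniformly. For large $L$, the function $g_L$ is admissible and gives the required medium.

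\medskip\emph{Proof of (3).} Let $U=U^i+U^s$ be the total field of any plane wave, and let $[\cdot,\cdot]$ be the boundary pairing of the Appendix on a large sphere. Betti's identity in the homogeneous medium gives $[U^i,U^i_\theta]=0$. In the invisible medium it gives $[U,U^i_\theta]=0$, since $U^i_\theta$ is equal near the sphere to a solution of \eqref{eq:lame}. Hence $[U^s,U^i_\theta]=0$, and \eqref{eq:farfield} yields $U^\infty_\pp(-\theta)=0$ for every $\theta$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $B_R$ denote the ball of radius $R$ centered at $0$, and fix $R$ with $\overline\Omega\cup\overline{\mathcal O}\subset B_{R-3}$. Let $\mathcal K$ be the class of media whose Lam\'e parameters are as in $\mathcal M$ and whose density is measurable, with $0\le\rho\le2\Lambda$ and $\rho=\rho_0$ outside $B_{R-2}$. For such a medium, $G\varphi$ is the radiating solution of $(\Delta^e+\omega^2\rho)G\varphi=-\varphi$. Its properties are listed in Lemma \ref{lem:forward}.

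We write $\norm{\cdot}$ for the norm of $L^2(B)^3$ and for the associated operator norm, and $\langle f,g\rangle:=\int_Bf\cdot g$. Throughout, $a$ is small. The positive constants $c,C$ and the symbols $\lesssim$, $O(\cdot)$, $o(1)$ are uniform in the medium and in $z\in\overline\Omega$. The spherical Bessel functions are denoted by $\mathrm j_l$. The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:spectrum}
Uniformly for $q\in\mathcal Q$, the operator $\mu N$ has the following properties.
\begin{enumerate}
\item Its largest eigenvalue $\sigma(q)$ has multiplicity three and lies in $[4/15,4/\pi^2]$. Its eigenfunctions satisfy $|\int_Bf|\ge c\norm f$. Moreover, $\sigma(q')-\sigma(q)\ge c(q'-q)$ for $q'\ge q$.
\item The next eigenvalue is $1/\pi^2$, with eigenspace $\{\mathrm j_1(\pi|\xi|)\,w\times\hat\xi:\ w\in\mathbb C^3\}$. For $f,g$ in this space, $u_f^0$ is divergence free, $\mu u^0_f$ does not depend on $\lambda,\mu$, and
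\begin{equation}\label{eq:exterior}
\int_{\R^3\setminus B}u^0_f\cdot u^0_g=\frac{2}{(\pi^2\mu)^2}\langle f,g\rangle .
\end{equation}
\item The rest of the spectrum lies below $1/\pi^2-c$.
\end{enumerate}
\end{lemma}

For a $C^1$ vector field $u$, put $\ell_zu:=(u(z),\curl u(z))\in\mathbb C^6$.

\begin{lemma}\label{lem:illumination}
There are auxiliary inclusions $S_1,\dots,S_J$ such that, for every medium in $\mathcal M$, every $z\in\overline\Omega$ and every real symmetric $6\times6$ matrix $H$,
\[
\max_j|\ell_zV_j\cdot H\,\ell_zV_j|\ge c\,|H| .
\]
\end{lemma}

We fix these auxiliary inclusions from now on.

\subsection{A priori estimates}
Consider a medium in $\mathcal K$. For $f\in L^2(B)^3$, extended by zero, set
\[
\varphi_f(x):=a^{-2}f\Big(\frac{x-z}a\Big),\qquad u_f(\xi):=(G\varphi_f)(z+a\xi),\quad \xi\in Y:=a^{-1}(B_R-z).
\]
The potential $u_f^0$ and the operator $N$ are formed with the constants $\lambda(z),\mu(z)$.

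\begin{proposition}\label{prop:apriori}
For $2\le T\le1/a$,
\begin{align}
\norm{\nabla(u_f-u^0_f)}_{L^2(Y)}+\norm{u_f-u_f^0}_{L^6(Y)}&\lesssim a^{1/2}\mean f+a\norm f,\label{eq:near}\\
\norm{u_f}_{L^2(Y\setminus B_T)}&\lesssim a^{-1/2}\mean f+T^{-1/2}\norm f.\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
The Kelvin potential satisfies $\norm{\nabla u^0_f}_{L^2(\R^3)}+\norm{u^0_f}_{L^6(\R^3)}\lesssim\norm f$ and
\begin{equation}\label{eq:decay}
|u^0_f(\xi)|+|\xi||\nabla u^0_f(\xi)|\lesssim|\xi|^{-1}\mean f+|\xi|^{-2}\norm f,\qquad|\xi|\ge2 .
\end{equation}
The rescaled $H^1(B_R)$ norm is $\norm{\psi}_Y:=\norm{\nabla\psi}_{L^2(Y)}+a\norm\psi_{L^2(Y)}$, and it controls $\norm\psi_{L^6(Y)}$. By Lemma \ref{lem:forward}(2) and scaling, the $Y$-norm of a radiating solution is bounded by $C$ times the dual norm of its source.

Let $\chi$ be a cutoff, equal to $1$ on $B_{1/(2a)}$ and supported in $B_{1/a}$, with $|\nabla\chi|\lesssim a$. The source of $u_f-\chi u^0_f$ is the functional
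\[
\psi\mapsto\int_Y\Big(\CC(z)\nabla u^0_f:\nabla(\chi\psi)-\CC(z+a\xi)\nabla(\chi u^0_f):\nabla\psi+a^2\omega^2\rho(z+a\xi)\,\chi u^0_f\cdot\psi\Big).
\]
We have $|\CC(z+a\xi)-\CC(z)|\lesssim a|\xi|$, and $2a|\xi|\ge1$ on the support of $\nabla\chi$. So the norm of this functional is at most
\[
Ca\,\big\||u^0_f|+|\xi||\nabla u^0_f|\big\|_{L^2(B_{1/a})}\lesssim a^{1/2}\mean f+a\norm f .
\]
By \eqref{eq:decay}, $\norm{(1-\chi)u^0_f}_Y$ obeys the same bound. This proves \eqref{eq:near}.

We prove \eqref{eq:tail} by duality, in the variable $x$. Let $2a\le r\le1$. Let $\Sigma_r$ be $\{r<|x-z|<2r\}$ if $r\le1/2$, and $\{x\in B_R:|x-z|>r\}$ otherwise. If $\psi\in L^2(\Sigma_r)^3$ has norm one, then $\norm{G\psi}_{L^6(B_R)}\lesssim\norm\psi_{L^{6/5}}\lesssim r$. Hence the $L^2$ norm of $G\psi$ on $z+rB$ is $O(r^2)$. By \eqref{eq:interior}, $|G\psi|+r|\nabla G\psi|\lesssim r^{1/2}$ on $D$. The symmetry of $G$ gives
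\[
\Big|\int G\varphi_f\cdot\psi\Big|=a\Big|\int_Bf(\xi)\cdot(G\psi)(z+a\xi)\,d\xi\Big|\lesssim ar^{1/2}\Big(\mean f+\frac ar\norm f\Big).
\]
Thus the $L^2$ norm of $u_f$ on $a^{-1}(\Sigma_r-z)$ is at most $C(r/a)^{1/2}|\int_Bf|+C(a/r)^{1/2}\norm f$. Summing over $r=2^iaT\le1$, $i\ge0$, gives \eqref{eq:tail}.
\end{proof}

Now take a medium in $\mathcal M$ and \emph{set its density to zero in $D$}. The resulting medium lies in $\mathcal K$. Let $Kf:=u_f|_B$ be the corresponding operator, and let $K_j$ be the same operator when $S_j$ is also present. Both are compact and symmetric for $\langle\cdot,\cdot\rangle$. Write $K=A+iA'$, where $A,A'$ map real functions to real functions. Then $A$ is self-adjoint. Denote its positive eigenvalues, with multiplicity, by $s_1\ge s_2\ge\cdots$.

By \eqref{eq:near}, $\norm{A-N}\lesssim a^{1/2}$. So by Lemma \ref{lem:spectrum} the groups $\{s_1,s_2,s_3\}$ and $\{s_4,s_5,s_6\}$ are at distance at least $c$ from each other and from the rest of the spectrum. Let $P_1,P_2$ be their spectral projections, and $P_1^0,P_2^0$ those of $N$. Then
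\begin{align}
s_1,s_2,s_3&=\frac{\sigma(q(z))}{\mu(z)}+O(a^{1/2}),&\norm{P_1-P^0_1}&\lesssim a^{1/2},\label{eq:first}\\
s_4,s_5,s_6&=\frac1{\pi^2\mu(z)}+O(a),&\norm{P_2-P_2^0}&\lesssim a.\label{eq:second}
\end{align}
The better rate in \eqref{eq:second} holds because the range of $P_2^0$ consists of functions of mean zero. Indeed, \eqref{eq:near} gives $\norm{(A-(\pi^2\mu(z))^{-1})P^0_2}\lesssim a$. The spectral gap then gives $\norm{(I-P_2)P_2^0}\lesssim a$, and the two projections have the same rank.

Let $\Pi$ be the orthogonal projection onto the constant vectors, and put
\[
Z:=a^{1/2}\big(\Pi+a(I-\Pi)\big).
\]
The norm $\norm{Zf}$ is comparable to $a^{1/2}(|\int_Bf|+a\norm f)$. By \eqref{eq:second},
\begin{equation}\label{eq:Z}
\norm Z^2\le a,\qquad\norm{ZP_2}^2\lesssim a^3 .
\end{equation}

\begin{lemma}\label{lem:factor}
We have $K_j=A+ZE_jZ$ with $\norm{E_j}\lesssim1$.
\end{lemma}

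\begin{proof}
It suffices to show that $|\langle(K_j-A)f,g\rangle|\lesssim\norm{Zf}\norm{Zg}$ for real $f,g$. Let $G,G_j$ be the solution operators that define $K,K_j$, so that $\langle Kf,g\rangle=a^{-1}\int G\varphi_f\cdot\varphi_g$. By \eqref{eq:tail} with $T$ comparable to $1/a$, the $L^2$ norms of $G\varphi_f$ and $G_j\varphi_f$ on $\mathcal O\cup(B_R\setminus B_{R-2})$ are $O(a^{1/2}\norm{Zf})$. This bounds
\[
\langle(K_j-K)f,g\rangle=\frac{\omega^2\rho_0}a\int_{S_j}G_j\varphi_f\cdot G\varphi_g
\]
as required. Next, the coefficients are real, so $\overline{G\varphi_g}$ solves the same equation as $G\varphi_g$. Betti's identity on $B_{R-1}$ gives
\[
[G\varphi_f,\overline{G\varphi_g}]=\int\big(\varphi_f\cdot\overline{G\varphi_g}-G\varphi_f\cdot\varphi_g\big)=-2ia\langle A'f,g\rangle .
\]
By \eqref{eq:interior} in the shell $B_R\setminus B_{R-2}$, the left side is $O(a\norm{Zf}\norm{Zg})$.
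\end{proof}

\subsection{Estimation of the farfields}

\begin{proposition}\label{prop:peaks}
There are $\delta_0,a_0>0$ with the following property. For every medium in $\mathcal M$, $z\in\Omega$ and $a\le a_0$, and for all data with $|F_j^\delta-F_j|\le\delta_0$, the numbers \eqref{eq:threshold} are well defined and
\[
|\str(z,a)-s_1|\lesssim a,\qquad|\srot(z,a)-s_4|\lesssim a^3 .
\]
\end{proposition}

\begin{proof}
\emph{(1) A formula for the data.} Let $V_j^D$ be the total field in the medium that contains $S_j$ and has zero density in $D$. Put $v_j(\xi):=a^{1/2}V^D_j(z+a\xi)$. By Lemma \ref{lem:forward}(3), $V^D_j$ is bounded in $C^{1,1/2}$ near $z$, and $V_j^D-V_j=o(1)$ in $C^1$. In particular, $\norm{Z^{-1}v_j}\lesssim1$.

With $f:=s^{-1}U_j(z+a\,\cdot)|_B$, the Lippmann--Schwinger equation is $U_j=V_j^D+G_j\varphi_f$. On $D$ it reads $(s-K_j)f=a^{-1/2}v_j$. The operator $s-K_j$ is invertible by the Fredholm alternative and uniqueness for the scattering problem. Also, $V^D_j-V_j$ is generated by a bounded source supported in $D$. Applying the reciprocity relation \eqref{eq:reciprocity} to both differences, we get
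\[
F_j=\langle(s-K_j)^{-1}v_j,v_j\rangle+O(a^3).
\]
Set $X:=Z(s-A)^{-1}Z$. When $\norm X$ is small, Lemma \ref{lem:factor} and the resolvent identity give $Z(s-K_j)^{-1}Z=(I-XE_j)^{-1}X$. In that case
\begin{equation}\label{eq:F}
F_j=\langle(s-A)^{-1}v_j,v_j\rangle+O(\norm X^2+a^3).
\end{equation}

\emph{(2) Expansion near the two resonances.} We treat two cases together:
\[
\begin{array}{llll}
i=1:&s>s_1,&\epsilon:=a,&d:=(s-s_1)/\epsilon;\\[2pt]
i=2:&s_4<s\le\frac23s_1,\quad&\epsilon:=a^3,\quad&d:=(s-s_4)/\epsilon .
\end{array}
\]
In case $i$, the number $s$ is at distance at least $c$ from the spectrum of $A$ outside the $i$-th group. By \eqref{eq:Z}, $\norm X\lesssim d^{-1}+a$. Let $e_n$ run over a real orthonormal eigenbasis of the range of $P_i$. For $d$ larger than a constant $d_0\ge1$, \eqref{eq:F} becomes
\begin{equation}\label{eq:modes}
F_j=\sum_n\frac{\langle v_j,e_n\rangle^2}{s-s_n}+O(d^{-2}+a).
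\end{equation}
We claim that there are vectors $l_n\in\R^6$, independent of $j$, with $c\le|l_n|\le C$ and
\begin{equation}\label{eq:coupling}
\langle v_j,e_n\rangle=\epsilon^{1/2}\big(l_n\cdot\ell_zV_j+o(1)\big).
\end{equation}
For $i=1$, take $l_n=(\int_Be_n,0)$ and use \eqref{eq:first} and Lemma \ref{lem:spectrum}(1). For $i=2$, \eqref{eq:second} gives $e_n=\mathrm j_1(\pi|\xi|)\,w_n\times\hat\xi+O(a)$, with $w_n$ real and $c\le|w_n|\le C$. Taylor's formula gives
\[
a^{-1/2}\langle v_j,e_n\rangle=V_j^D(z)\cdot\int_Be_n+a\,c_*\,w_n\cdot\curl V^D_j(z)+O(a^{3/2}),
\]
where $c_*:=\frac{4\pi}3\int_0^1\mathrm j_1(\pi r)r^3dr>0$. Since $\int_Be_n=O(a)$, we may take $l_n=(a^{-1}\int_Be_n,\,c_*w_n)$.

Inserting \eqref{eq:coupling} in \eqref{eq:modes}, we find
\[
F_j=\ell_zV_j\cdot H\,\ell_zV_j+O(d^{-2})+o(1),\qquad H:=\sum_n\frac{\epsilon}{s-s_n}\,l_n\otimes l_n .
\]
The weights in $H$ are positive and the largest is $1/d$, so $|H|$ is comparable to $1/d$. By Lemma \ref{lem:illumination}, there are constants $c_1,C_1>0$ such that
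\begin{equation}\label{eq:twosided}
\frac{c_1}d-\frac{C_1}{d^2}-o(1)\le\max_j|F_j|\le\frac{C_1}d+o(1),\qquad d\ge d_0 .
\end{equation}

\emph{(3) Choice of the threshold.} Put $L:=\max(d_0,2C_1/c_1)$, $\delta_0:=c_1/(16L)$ and $L':=\max(2L,2C_1/\delta_0)$. For small $a$, \eqref{eq:twosided} gives
\[
\max_j|F_j|\ge3\delta_0\ \text{ if }L\le d\le2L,\qquad\max_j|F_j|<\delta_0\ \text{ if }d\ge L'.
\]
So, whatever the errors, grid points of the first kind belong to $\mathcal T(z,a)$ and those of the second kind do not. Points of the first kind exist in both cases, because $s_1,s_4$ lie well inside $[(20\Lambda)^{-1},\Lambda]$ and the mesh is $a^3\le L\epsilon$. Case $1$ gives $\str\in[s_1+La,s_1+L'a]$. Since $2/15>1/\pi^2$, \eqref{eq:first} and \eqref{eq:second} imply that $s_4+c\le\str/2\le2s_1/3$. Case $2$ then gives $\srot\in[s_4+La^3,s_4+L'a^3]$.
\end{proof}

\subsection{Estimation of the shift of the rotational resonance}

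Tildes denote the objects associated with a second medium, for the same $z$ and $a$.

\begin{proposition}\label{prop:shift}
Suppose that two media in $\mathcal M$ satisfy $\norm{\mu-\tilde\mu}_{L^\infty}\lesssim a^3$ and $\norm{\lambda-\tilde\lambda}_{L^\infty}\lesssim a^{3/2}$. Then
\[
\tilde s_4-s_4=\beta+O(a^{5/2}),\qquad\beta:=\frac{2\omega^2a^2}{(\pi^2\mu(z))^2}\big(\tilde\rho(z)-\rho(z)\big).
\]
\end{proposition}

\begin{proof}
Subtracting the weak formulations gives
\begin{equation}\label{eq:difference}
\langle(\tilde K-K)f,g\rangle=\int_Y(\CC-\tilde\CC)\nabla\tilde u_f:\nabla u_g+a^2\omega^2\int_{Y\setminus B}(\tilde\rho-\rho)\,\tilde u_f\cdot u_g,
\end{equation}
with the coefficients evaluated at $z+a\xi$. Let $f,g$ be real and of norm one, with $f$ in the range of $P_2$. Then $\int_Bf=O(a)$. By Proposition \ref{prop:apriori}, the gradients in \eqref{eq:difference} are bounded in $L^2(Y)$, $\norm{\tilde u_f}_{L^2(Y)}\lesssim1$ and $\norm{u_g}_{L^2(Y)}\lesssim a^{-1/2}$. Hence
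\begin{equation}\label{eq:offdiag}
\norm{(\tilde A-A)P_2}\lesssim a^{3/2}.
\end{equation}

Now let $g$ also lie in the range of $P_2$, and put $f_0:=P_2^0f$, $g_0:=P^0_2g$. By \eqref{eq:near}, \eqref{eq:second} and Lemma \ref{lem:spectrum}(2), the differences $\tilde u_f-u^0_{f_0}$ and $u_g-u^0_{g_0}$ are $O(a)$ in $L^6(Y)$, and their gradients are $O(a)$ in $L^2(Y)$. In particular, $\nabla\cdot\tilde u_f$ and $\nabla\cdot u_g$ are $O(a)$ in $L^2(Y)$. The first integral in \eqref{eq:difference} is therefore $O(a^3+a^{3/2}a^2)=O(a^3)$.

We split the second integral at $|\xi|=T:=a^{-1/2}$. Outside $B_T$, the four fields $\tilde u_f,u_g,u^0_{f_0},u^0_{g_0}$ are $O(a^{1/4})$ in $L^2$, by \eqref{eq:tail} and \eqref{eq:decay}. Inside $B_T$, the two differences above are $O(Ta)=O(a^{1/2})$ in $L^2$ by H\"older's inequality. There, $\tilde\rho-\rho$ differs from its value at $z$ by $O(aT)=O(a^{1/2})$. So the integral equals
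\[
\big(\tilde\rho(z)-\rho(z)\big)\int_{\R^3\setminus B}u^0_{f_0}\cdot u^0_{g_0}+O(a^{1/2}).
\]
Using \eqref{eq:exterior} and taking real parts, we obtain
\begin{equation}\label{eq:diag}
P_2(\tilde A-A)P_2=\beta P_2+O(a^{5/2}).
\end{equation}

Finally, $\norm{\tilde A-A}\lesssim a^{1/2}$. So for $s$ in a small fixed neighborhood of $s_4$, the compression of $\tilde A-s$ to the range of $I-P_2$ has a uniformly bounded inverse and exactly three positive eigenvalues. The number of eigenvalues of $\tilde A$ above $s$ is then three plus the number of positive eigenvalues of the Schur complement on the range of $P_2$. By \eqref{eq:offdiag} and \eqref{eq:diag}, this complement is $A+\beta-s+O(a^{5/2})$. Its largest eigenvalue is $s_4+\beta-s+O(a^{5/2})$, which proves the claim.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Take $\delta_0$ from Proposition \ref{prop:peaks}. By \eqref{eq:close}, the numbers $F^\delta_j:=\tilde F_j$ are admissible noisy data for both media. Hence, for $z\in\Omega_a$ and for both radii $r$,
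\begin{equation}\label{eq:same}
|s_1-\tilde s_1|\lesssim r,\qquad|s_4-\tilde s_4|\lesssim r^3 .
\end{equation}
Take $r=a^3$. Then \eqref{eq:second} gives $|\mu(z)-\tilde\mu(z)|\lesssim a^3$. Next, \eqref{eq:first} and Lemma \ref{lem:spectrum}(1) give $|q(z)-\tilde q(z)|\lesssim a^{3/2}$, and so $|\lambda(z)-\tilde\lambda(z)|\lesssim a^{3/2}$. By Lipschitz continuity these bounds extend from $\Omega_a$ to $\Omega$, and the media agree outside $\Omega$.

Proposition \ref{prop:shift} now applies at the radius $r=a$. With \eqref{eq:same} it gives $a^2|\rho(z)-\tilde\rho(z)|\lesssim a^{5/2}$ on $\Omega_a$, and hence on $\Omega$. This is \eqref{eq:rates}. \qed

\section{Inverse problem: Extraction of the three coefficients}\label{sec:inverse}

We verify the errors announced in Section \ref{sec:scheme}. At the radius $a^3$, Proposition \ref{prop:peaks}, \eqref{eq:first} and \eqref{eq:second} give
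\[
\srot(z,a^3)=\frac1{\pi^2\mu(z)}+O(a^3),\qquad\str(z,a^3)=\frac{\sigma(q(z))}{\mu(z)}+O(a^{3/2}).
\]
Since $\sigma^{-1}$ is Lipschitz, Steps 1 and 2 yield $\mu_*=\mu+O(a^3)$ and $\lambda_*=\lambda+O(a^{3/2})$ on $\Omega_a$.

The minimum in Step 3 is attained by compactness. It is $O(1)$, because $(\lambda,\mu,\rho_0)\in\mathcal M$ is a competitor. Thus the true medium and the reference medium satisfy the hypotheses of Proposition \ref{prop:shift}. Combining it with Proposition \ref{prop:peaks} at the radius $a$, we get
\[
\srot(z,a)-\tilde s_{\mathrm{rot}}(z,a)=2\omega^2a^2\,\srot(z,a)^2\big(\rho(z)-\rho_0\big)+O(a^{5/2}).
\]
Hence $\rho_*=\rho+O(a^{1/2})$ on $\Omega_a$.

\section{Proofs of Lemma \ref{lem:spectrum} and Lemma \ref{lem:illumination}}\label{sec:lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:spectrum}}]
We may work with real fields. Let $N_0$ be the operator on $L^2(B)^3$ with kernel $I/(4\pi|\xi-\xi'|)$. The Fourier transform of \eqref{eq:kelvin} shows that
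\[
\mu N=N_0-(1-q)N_\pp,\qquad\langle N_\pp f,f\rangle=\frac1{(2\pi)^3}\int_{\R^3}\frac{|\zeta\cdot\mathcal Ff(\zeta)|^2}{|\zeta|^4}\,d\zeta\ge0 .
\]
The last form vanishes exactly when the zero extension of $f$ is divergence free.

The scalar eigenfunctions of $N_0$ are $\mathrm j_l(\kappa|\xi|)Y_l^m(\hat\xi)$, with eigenvalues $\kappa^{-2}$. Matching with a decaying harmonic function outside $B$ requires $\kappa\,\mathrm j_l'(\kappa)+(l+1)\mathrm j_l(\kappa)=0$. This means $\cos\kappa=0$ for $l=0$, and $\mathrm j_{l-1}(\kappa)=0$ for $l\ge1$. The only roots in $(0,\pi]$ are $\pi/2$, for $l=0$, and $\pi$, for $l=1$. All our operators commute with $f(\xi)\mapsto f(-\xi)$, so we treat odd and even fields separately.

On odd fields, $\langle\mu Nf,f\rangle\le\pi^{-2}\norm f^2$. Equality holds exactly when $f=\mathrm j_1(\pi|\xi|)W\hat\xi$ for a matrix $W$ and the zero extension of $f$ is divergence free. Since $\mathrm j_1(\pi)\ne0$, the normal trace vanishes only if $W$ is antisymmetric. Conversely, antisymmetric matrices give divergence-free fields. This is the eigenspace in (2). For such $f$, the field $\mu u^0_f$ is the scalar Newtonian potential of $f$, and it is divergence free. Outside $B$ it equals $\pi^{-2}\mathrm j_1(\pi)|\xi|^{-2}W\hat\xi$. Formula \eqref{eq:exterior} follows from $\int_1^\infty r^{-2}dr=1$ and $\int_0^1\mathrm j_1(\pi r)^2r^2dr=\frac12\mathrm j_1(\pi)^2$.

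On even fields, the inequality $\mu N\le N_0$ shows that at most three eigenvalues are $\ge1/\pi^2$, and that none exceeds $4/\pi^2$. For a constant vector $e$ we have $N_0e=(\frac12-\frac16|\xi|^2)e$, and $\langle N_\pp e,e\rangle=\frac13\langle N_0e,e\rangle$ by rotational symmetry. So
\[
\langle\mu Ne,e\rangle=\frac{2+q}3\cdot\frac25\norm e^2\ge\frac4{15}\norm e^2 .
\]
Hence exactly three eigenvalues exceed $1/\pi^2$, and they are at least $4/15$. No nonzero constant is orthogonal to the span $\mathcal E$ of their eigenfunctions, since its Rayleigh quotient exceeds $1/\pi^2$. Thus $f\mapsto\int_Bf$ is a bijection from $\mathcal E$ to $\R^3$. It commutes with rotations, so $\mathcal E$ is irreducible and the three eigenvalues coincide.

A compactly supported divergence-free field has mean zero. Therefore $N_\pp$ is positive definite on $\mathcal E$. Testing the operator for $q'$ with a unit eigenfunction $f$ for $q$ gives $\sigma(q')-\sigma(q)\ge(q'-q)\langle N_\pp f,f\rangle$. All constants, including the gap in (3), are uniform because the eigenvalues and $\mathcal E$ depend continuously on $q$ in the compact set $\mathcal Q$.
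\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:illumination}}]
Fix a medium in $\mathcal M$ and $z\in\overline\Omega$. Let $\mathcal D:=\{m\in L^\infty(\mathcal O):0\le m\le\rho_0\}$, and let $V_m$ be the total field for the density $\rho+m$. We claim that
\begin{equation}\label{eq:zariski}
\text{no nonzero polynomial on $\mathbb C^6$ vanishes on }\{\ell_zV_m:m\in\mathcal D\}.
\end{equation}

The lemma follows from this claim. Given $H$ with $|H|=1$, there is $m$ with $\ell_zV_m\cdot H\ell_zV_m\ne0$. By Lemma \ref{lem:forward}(3), this quantity is continuous in the medium, in $z$, in $H$, and in $m$ for the weak-$*$ topology. The functions $\rho_0\mathbf 1_S$, with $S\subset\mathcal O$ a finite union of balls, are weak-$*$ dense in $\mathcal D$. So we can take $m$ of this form, and the same $m$ works for nearby triples (medium, $z$, $H$). These triples form a compact set. Hence finitely many sets $S_j$ suffice, and the maximum over $j$ has a positive minimum.

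Suppose that \eqref{eq:zariski} fails, and let $P$ be a nonzero polynomial of least degree that vanishes on the set. It is not constant, and by minimality $\mathbf c:=\nabla P(\ell_zV_m)\ne0$ for some $m$. By continuity we may assume that $m$ stays a positive distance from $0$ and $\rho_0$. Write $V:=V_m$, and let $G$ be the solution operator for the density $\rho+m$.

\emph{(1) The adjoint field.} By interior $W^{2,4}$ regularity, $\varphi\mapsto\mathbf c\cdot\ell_zG\varphi$ is bounded on $L^4(B_R)^3$. So there is $W\in L^{4/3}(B_R)^3$ with
\[
\mathbf c\cdot\ell_zG\varphi=\int W\cdot\varphi .
\]
For sources supported away from $z$, this functional is bounded in the $H^{-1}$ norm, by \eqref{eq:interior}. Hence $W\in H^1_{\rm loc}(B_R\setminus\{z\})$. Take $\varphi=-(\Delta^e+\omega^2(\rho+m))\psi$ with $\psi\in C_c^\infty(B_R)^3$, so that $G\varphi=\psi$. This shows that $W$ solves the homogeneous equation in $B_R\setminus\{z\}$. It also shows that $W\ne0$, because $\ell_z\psi$ is arbitrary. By unique continuation, $W$ does not vanish on any nonempty open set. Neither does $V$, since a plane wave is not radiating. Both are continuous in $\mathcal O$, so there is a ball $\mathcal O'\Subset\mathcal O$ in which neither has a zero.

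\emph{(2) Two variations.} Let $n$ be real, bounded and supported in $\mathcal O'$. For small real $t$ we have $m+tn\in\mathcal D$ and
\[
V_{m+tn}=V+t\omega^2G(nV)+t^2\omega^4G\big(nG(nV)\big)+O(t^3)
\]
in $C^1$ near $z$. The terms of order $t$ in $P(\ell_zV_{m+tn})=0$ give $\int n\,W\cdot V=0$ for all $n$. Thus
\begin{equation}\label{eq:var1}
W\cdot V=0\quad\text{in }\mathcal O'.
\end{equation}
The terms of order $t^2$ give
\begin{equation}\label{eq:var2}
\Big|\int nW\cdot G(nV)\Big|\le C|\ell_zG(nV)|^2\le C\norm n_{L^1}^2 .
\end{equation}
Here and below, $C$ is independent of $n$. The last inequality holds because each component of $\ell_zG$ is represented, as in (1), by a field bounded on $\mathcal O'$.

\emph{(3) The singularity of $G$.} By interior $H^2$ regularity, $G$ is bounded from $L^2(B_R)$ to $L^\infty(\mathcal O')$. By symmetry, $\norm{G\varphi}_{L^2(B_R)}\le C\norm\varphi_{L^1}$ for $\varphi$ supported in $\mathcal O'$. The same bound holds for $\Gamma*\varphi$, where $\Gamma$ is the Kelvin matrix for $\lambda_0,\mu_0$. In $\mathcal O$ we have
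\[
\Delta^e(G\varphi-\Gamma*\varphi)=-\omega^2(\rho_0+m)G\varphi .
\]
Hence $\norm{G\varphi-\Gamma*\varphi}_{L^\infty(\mathcal O')}\le C\norm\varphi_{L^1}$, and \eqref{eq:var2} remains true with $G$ replaced by convolution with $\Gamma$. Polarize in $n$, and let the two functions concentrate at distinct points $x,x'\in\mathcal O'$. We obtain
\[
|W(x)\cdot\Gamma(x-x')V(x')+W(x')\cdot\Gamma(x-x')V(x)|\le C .
\]
Multiply by $|x-x'|$ and let $x'\to x$ along a unit vector $\nu$. By \eqref{eq:kelvin} and \eqref{eq:var1},
\[
\gamma_2\,(W(x)\cdot\nu)(V(x)\cdot\nu)=0\qquad\text{for all }\nu\in\mathbb S^2 .
\]
But $\gamma_2>0$, and a product of two nonzero linear forms cannot vanish identically. This contradiction proves \eqref{eq:zariski}.
\end{proof}

\section{Appendix: The forward problem}

We use the following unique continuation theorem \cite[Theorem 1.2]{LNUW}. Suppose that $\mu$ is Lipschitz, $\lambda,\rho$ are bounded, and $\mu$ and $\lambda+2\mu$ have positive lower bounds. Then an $H^1_{\rm loc}$ solution of $\Delta^eu+\omega^2\rho u=0$ in a connected open set vanishes identically if it vanishes on a nonempty open subset.

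We also use the interior $W^{2,p}$ estimates for strongly elliptic systems with Lipschitz coefficients \cite{GM}. After rescaling, they give the following bound, uniformly in $\mathcal K$. If $u$ solves the homogeneous equation in $x+rB$ with $r\le1$, then
\begin{equation}\label{eq:interior}
\sup_{x+\frac r2B}\big(|u|+r|\nabla u|\big)\lesssim r^{-3/2}\norm u_{L^2(x+rB)} .
\end{equation}

On a sphere enclosing the inhomogeneity and the sources, with outward normal $\nu$, put
\[
[u,v]:=\int\big(u\cdot(\CC\nabla v)\nu-v\cdot(\CC\nabla u)\nu\big).
\]
This pairing vanishes for two radiating fields. For a radiating field $u$, the classical representation of the farfield (see \cite{AK}) is
\begin{equation}\label{eq:farfield}
4\pi M_0\;\theta\cdot u^\infty_\pp(-\theta)=[u,U^i_\theta].
\end{equation}

We give $\mathcal K$ the topology of uniform convergence for $\lambda,\mu$ and weak-$*$ convergence for $\rho$. It is then compact and metrizable.

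\begin{lemma}\label{lem:forward}
\begin{enumerate}
\item For every medium, the scattering problem and the source problem are uniquely solvable, and $\int G\varphi\cdot\psi=\int\varphi\cdot G\psi$. If $V$ is the total field generated by $U^i_\theta$, then\footnote{This is the transpose of the relation stated in \cite[Lemma 5.2]{CGS}. The transposition is needed because a $\pp$-farfield is parallel to the direction of observation. No result of \cite{CGS} is used in our proofs.}
\begin{equation}\label{eq:reciprocity}
4\pi M_0\;\theta\cdot(G\varphi)^\infty_\pp(-\theta)=\int\varphi\cdot V .
\end{equation}
\item The operator $G:H^1(B_R)^*\to H^1(B_R)$ is norm continuous on $\mathcal K$, and hence uniformly bounded.
\item The field $V$ is uniformly bounded in $C^{1,1/2}(\overline B_{R-1})$. As a map from $\mathcal K$ to $C^1(\overline B_{R-1})$, it is uniformly continuous.
\end{enumerate}
\end{lemma}

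\begin{proof}
We pose the problem variationally in a large ball, with the exterior Dirichlet-to-Neumann map on its boundary. The bilinear form is symmetric. The exterior map is a compact perturbation of its static counterpart, whose contribution to the energy is nonnegative. So by Korn's inequality the problem is Fredholm of index zero. A radiating solution without source has zero energy flux, because the coefficients are real. It vanishes outside the ball by Rellich's lemma, and everywhere by unique continuation. This proves unique solvability and symmetry. Betti's identity gives $\int\varphi\cdot V=[G\varphi,V]=[G\varphi,U^i_\theta]$, and \eqref{eq:reciprocity} follows from \eqref{eq:farfield}.

The products $u\cdot v$, with $u,v$ in the unit ball of $H^1(B_R)$, form a precompact subset of $L^1(B_R)$. Therefore the bilinear form is norm continuous on $\mathcal K$, and so is its inverse. Compactness of $\mathcal K$ gives (2).

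Finally, $V|_{B_R}$ is the image under $G$ of a functional on $\partial B_R$ that depends only on $U^i_\theta$. So $V$ is bounded and continuous with values in $H^1(B_R)$. The interior $W^{2,6}$ estimate bounds it in $C^{1,1/2}(\overline B_{R-1})$. The compact embedding of this space in $C^1$, and the compactness of $\mathcal K$, give (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} C.~J.~S. Alves and R.~Kress. On the far-field operator in elastic obstacle scattering. \emph{IMA J. Appl. Math.}, 67(1):1--21, 2002.

\bibitem{ARYZ} H.~Ammari, M.~Ruiz, S.~Yu, and H.~Zhang. Reconstructing fine details of small objects by using plasmonic spectroscopic data. arXiv:1704.04870, 2017.

\bibitem{AS} Anjana E.~J. and M.~Sini. The Calder\'on problem with randomly distributed resonant droplets. arXiv:2611.15196, 2026.

\bibitem{CaoGS} X.~Cao, A.~Ghandriche, and M.~Sini. Optical inversion using plasmonic contrast agents. arXiv:2408.13793, 2024.

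\bibitem{CGS} D.~P. Challa, D.~Gangadaraiah, and M.~Sini. Extraction of the mass density using only the $\pp$-parts of the elastic fields generated by injected highly dense small inclusions. arXiv:2305.04317, 2023.

\bibitem{DGS} A.~Dabrowski, A.~Ghandriche, and M.~Sini. Mathematical analysis of the acoustic imaging modality using bubbles as contrast agents at nearly resonating frequencies. \emph{Inverse Probl. Imaging}, 15(3):555--597, 2021.

\bibitem{DDDZ} H.~Diao, Y.~Dong, U.~Durdiev, and W.~Zhou. Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity. arXiv:2611.07642, 2026.

\bibitem{DD} H.~Diao and U.~Durdiev. Unique determination of the Lam\'e parameters in three dimensions. arXiv:2610.14741, 2026.

\bibitem{DD2} H.~Diao and U.~Durdiev. Logarithmic stability for the inverse boundary problem in three-dimensional isotropic elasticity. arXiv:2610.24053, 2026.

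\bibitem{DST} H.~Diao, M.~Sini, and R.~Tang. Elastic Calder\'on problem via resonant hard inclusions: linearisation of the N-D map and density reconstruction. arXiv:2601.11356, 2026.

\bibitem{GS} A.~Ghandriche and M.~Sini. Photo-acoustic inversion using plasmonic contrast agents: the full Maxwell model. \emph{J. Differential Equations}, 341:1--78, 2022.

\bibitem{GM} M.~Giaquinta and L.~Martinazzi. \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}. Edizioni della Normale, Pisa, second edition, 2012.

\bibitem{GiS} D.~Gintides and M.~Sini. Identification of obstacles using only the scattered P-waves or the scattered S-waves. \emph{Inverse Probl. Imaging}, 6(1):39--55, 2012.

\bibitem{Hahner} P.~H\"ahner. On uniqueness for an inverse problem in inhomogeneous elasticity. \emph{IMA J. Appl. Math.}, 67:127--143, 2002.

\bibitem{Hook} J.~F. Hook. Separation of the vector wave equation of elasticity for certain types of inhomogeneous, isotropic media. \emph{J. Acoust. Soc. Amer.}, 33:302--313, 1961.

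\bibitem{KS} M.~Kar and M.~Sini. On the inverse elastic scattering by interfaces using one type of scattered waves. \emph{J. Elasticity}, 118(1):15--38, 2015.

\bibitem{LNUW} C.-L. Lin, G.~Nakamura, G.~Uhlmann, and J.-N. Wang. Quantitative strong unique continuation for the Lam\'e system with less regular coefficients. \emph{Methods Appl. Anal.}, 18(1), 2011. arXiv:1005.3382.

\bibitem{Mandache} N.~Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems}, 17:1435--1444, 2001.

\bibitem{OpenAI} OpenAI. Global uniqueness for the smooth isotropic elasticity inverse problem. Preprint, github.com/openai/math, 2026.

\bibitem{SBM} S.~J. Singh and A.~Ben-Menahem. Decoupling of the vector wave equation of elasticity for radially heterogeneous media. \emph{J. Acoust. Soc. Amer.}, 46(3B):655--660, 1969.

\end{thebibliography}

\end{document}
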